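# A short proof of the structural stability of the Jouanolou foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that the Jouanolou foliation of degree $d$ on $\mathbb P^2$ is structurally stable for every $d\ge2$. Outside small balls around the singular points, the conjugacy is the flow of a vector field given by an explicit integral. One estimate shows that this field is log-Lipschitz, so its flow consists of homeomorphisms. No theorem from hyperbolic dynamics and no computer calculation is used.

## 1. Introduction

A homogeneous polynomial vector field $V$ of degree $d$ on $\mathbb C^3$ defines a foliation $\mathcal F_V$ of $\mathbb P^2$, singular at the points $[z]$ with $V(z)\in\mathbb Cz$. The space $\operatorname{Fol}(\mathbb P^2,d)$ is topologized by the coefficients of $V$, modulo scalar factors and radial fields $p(z)z$. A foliation is *structurally stable* if it is carried to every nearby foliation by a homeomorphism of $\mathbb P^2$ sending singular points to singular points and leaves onto leaves.

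The Jouanolou foliation $\mathcal J_d$ [J] is defined by $J_d=(z_2^d,z_3^d,z_1^d)$.

**Theorem 1.** *For every $d\ge2$, the foliation $\mathcal J_d$ is structurally stable in $\operatorname{Fol}(\mathbb P^2,d)$.*

### Previous proofs

Alvarez and Deroin [AD] proved the case $d=2$. They established a stability criterion in terms of the Euclidean norm and checked its main hypothesis by computer. To prove the criterion, they construct the stable and unstable foliations of a real flow tangent to the leaves and apply Robinson's stability theorem. They then build an action of the affine group on the leaves, in order to glue the conjugacies on the Fatou and Julia sets.

The general case was posed by Deroin [D] and proved by Gehlawat [G, Theorem 1.1]. He perturbs and smooths the $\ell^{d+1}$ norm, proves strict Levi positivity, and checks that the constructions of [AD] carry over to this norm. I know of no other proof. Both papers also describe the Fatou and Julia sets, which we neither use nor reprove.

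### The criterion

We regard real tangent vectors to $\mathbb C^3_*=\mathbb C^3\setminus\{0\}$ as elements of $\mathbb C^3$. Let $e^{tV}$ be the local complex flow of $V$. Its orbits, the *integral curves*, carry the holomorphic form $\mathrm dt$. For a real $C^2$ function $f$, let $f_t,f_{tt},f_{t\bar t}$ be the Wirtinger derivatives of $t\mapsto f(e^{tV}z)$ at $t=0$, and put
$$\Gamma(f)=f_{t\bar t}-|f_{tt}|.$$
Thus $\Gamma(f)>0$ exactly when the real Hessian in $t$ is positive definite. Also $\Gamma(f+g)\ge\Gamma(f)+\Gamma(g)$.

**Theorem 2.** *Let $V$ be a divergence-free homogeneous polynomial vector field of degree $d\ge2$. Let $u$ be a $C^2$ plurisubharmonic function on $\mathbb C^3_*$ with $u(\lambda z)=u(z)+\log|\lambda|$ for $\lambda\in\mathbb C^*$. Assume:*

**(B)** *$\Gamma(u)>0$ wherever $u_t=0$.*

**(S)** *If $V(z)=\lambda z$ with $z\ne0$, then $\lambda\neq0$ and the eigenvalues of $\mathrm{Id}-\lambda^{-1}DV(z)$ on $\mathbb C^3/\mathbb Cz$ have positive real parts.*

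*Then $\mathcal F_V$ is structurally stable.*

### What is new

The main contribution is the direct proof of Theorem 2 in Section 3. It replaces the whole stability argument of [AD] and its adaptation in [G]. Its only input beyond calculus is Osgood's uniqueness theorem for ordinary differential equations.

Theorem 2 also assumes less than the earlier criteria. The function $u$ need only be $C^2$, its Levi form may degenerate, and no separate condition is imposed on ratios of eigenvalues. The smoothing and the Levi form computation of [G] therefore become unnecessary. In the remaining Hessian inequality, one chord of a concave function replaces the integral representation used in [G].

Several ideas are borrowed. Conditions (B) and (S), the descending flow, and the two facts behind Lemma 4 come from [AD]. The potential in Section 2, the reduction to three numbers with sum zero, and the two algebraic identities in Lemma 3 come from [G]. We prove all that we use from these papers. The deformation method is Moser's [M]. Log-Lipschitz vector fields that preserve a fixed foliation were studied by Ghys, Gómez-Mont and Saludes [GGS].

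## 2. Theorem 2 implies Theorem 1

Take $V=J_d$, which is divergence-free. Indices are read modulo $3$.

### Condition (S)

Suppose that $z\ne0$ and $z_{i+1}^d=\lambda z_i$ for all $i$. Then $\lambda$ and all the $z_i$ are nonzero. In the basis $(z_ie_i)$, the map $\lambda^{-1}DV(z)$ is $d$ times a cyclic permutation. The eigenvalues in (S) are therefore $1-de^{\pm2\pi i/3}$, with real part $1+d/2>0$.

### Condition (B)

Put $F_i=|z_i|^{d+1}$, $F=F_1+F_2+F_3$ and $k=(d+1)/2$. These functions are $C^2$ because $d\ge 2$. Along integral curves $z_i'=z_{i+1}^d$ and $z_i''=dz_{i+1}^{d-1}z_{i+2}^d$, and
$$
\begin{aligned}
(F_i)_t&=k|z_i|^{d-1}\bar z_iz_i',\qquad (F_i)_{t\bar t}=k^2|z_i|^{d-1}|z_i'|^2,\\
(F_i)_{tt}&=k(k-1)|z_i|^{d-3}(\bar z_iz_i')^2+k|z_i|^{d-1}\bar z_iz_i''.
\end{aligned}\tag{1}
$$
All three derivatives vanish where $z_i=0$.

**Lemma 3.** *$\Gamma(F)>0$ at every zero of $F_t$ off the coordinate axes.*

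*Proof.* Put $a_i=|z_i|^{d-1}\bar z_iz_{i+1}^d$. The equation $F_t=0$ says that $a_1+a_2+a_3=0$. If exactly one coordinate vanished, exactly one $a_i$ would be nonzero. So no coordinate vanishes, and (1) reads
$$(F_i)_{t\bar t}=k^2\frac{|a_i|^2}{F_i},\qquad (F_i)_{tt}=k(k-1)\frac{a_i^2}{F_i}+kd\,\frac{a_ia_{i+1}}{F_{i+1}}.$$
Hence $\Gamma(F)=\frac k2P(1/F_1,1/F_2,1/F_3)$, where
$$P(w)=(d+1)\sum_i w_i|a_i|^2-\Big|\sum_i w_i\big((d-1)a_i^2+2d\,a_{i-1}a_i\big)\Big|.$$
The function $P$ is superadditive and positively homogeneous. We evaluate it on two kinds of weights.

(i) Let $x_i=|a_{i+1}|^2$. Then $\sum x_ia_{i-1}a_i=a_1a_2a_3\sum\bar a_i=0$, so $P(x)\ge2\sum x_i|a_i|^2>0$.

(ii) Let $y$ satisfy the triangle inequalities $|y_{i-1}-y_{i+1}|\le y_i$. Since $2a_{i-1}a_i=a_{i+1}^2-a_{i-1}^2-a_i^2$, the sum inside the modulus equals
$$\sum_i\big(d(y_{i-1}-y_{i+1})-y_i\big)a_i^2.$$
The coefficient of $a_i^2$ has modulus at most $(d+1)y_i$, so $P(y)\ge0$.

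Now $x_i=|z_{i+1}z_{i+2}|^{2d}$. The weights $1/F_i$ are thus proportional to $x_i^\kappa$, where $\kappa=(d+1)/(2d)<1$. Let $\sigma>0$ be the slope of the chord of $\xi\mapsto\xi^\kappa$ between the two largest $x_i$, or of the tangent if they coincide. Put $y_i=x_i^\kappa-\sigma x_i$.

The concave function $\xi^\kappa-\sigma\xi$ vanishes at $0$, increases up to the middle $x_i$, and takes the same value at the largest. So two of the $y_i$ are equal, and the third lies between $0$ and their common value. By (i) and (ii),
$$P(x_1^\kappa,x_2^\kappa,x_3^\kappa)\ge\sigma P(x)+P(y)>0.\qquad\square$$

To treat the axes, put $E=|z|^{d+1}$, with $|z|$ the Euclidean norm, and
$$H=F+\varepsilon E,\qquad u=\frac{\log H}{d+1}\qquad(\varepsilon>0).$$
The function $u$ is $C^2$ and has the required homogeneity. It is plurisubharmonic because $H$ is a sum of functions with plurisubharmonic logarithms. Where $u_t=0$ we have $H_t=0$ and $\Gamma(u)=\Gamma(H)/((d+1)H)$. So it suffices to show that, for small $\varepsilon$,
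$$\max\big(|H_t|,\Gamma(H)\big)>0\quad\text{on the unit sphere.}\tag{2}$$

By (1), $\Gamma(F_i)\ge k|z_i|^{d-1}(|z_i'|^2-|z_iz_i''|)$. Summing and dropping two nonnegative terms gives
$$\Gamma(F)\ge k|z_3|^{d-1}\Big(|z_1|^{2d}-d|z_1z_2|^{d-1}\sum_i|z_iz_{i+2}|\Big).$$
This is nonnegative near the first axis. The integral curve through $e_1$ is $(1,0,t)+O(t^3)$, so $\Gamma(E)(e_1)=k>0$.

By homogeneity and cyclic symmetry, $\Gamma(H)\ge\Gamma(F)+\varepsilon\Gamma(E)>0$ on an open neighbourhood of the axes in the sphere that does not depend on $\varepsilon$. On its compact complement, Lemma 3 gives (2) for $\varepsilon=0$, and hence for small $\varepsilon>0$. This proves (B).

## 3. Proof of Theorem 2

We join $V$ to a nearby field by a segment and look for a time-dependent vector field whose flow follows the moving foliation. Its normal component must be a primitive, along integral curves, of an explicit form $G\,\mathrm dt$. We obtain this primitive by integrating along paths of steepest descent of $u$.

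A function or vector field *has degree $j$* if $f(\lambda z)=\lambda^jf(z)$ for $\lambda\in\mathbb C^*$. Vector fields of degree $1$ descend to $\mathbb P^2$. We use the same letter for a subset of $\mathbb P^2$ and for the cone over it in $\mathbb C^3_*$. Put $m=d+2$.

### Step 1. The descending flow

Define
$$B=\{u_t=0\},\qquad W=-\frac{V}{2u_t}\ \text{ off }B,\qquad \omega_z(v)=\det(z,V(z),v).$$
The field $W$ is $C^1$ and has degree $1$. It is tangent to the integral curves, and $\mathrm du(W)=-1$.

**Lemma 4.** *(a) For every complex-valued $C^1$ function $\rho$, the real flow of $\rho V$ preserves $\omega$.*

*(b) If a vector $bV$ is transported forward by the flow of $W$, then $|b\,u_t|$ does not increase.*

*Proof.* (a) Put $A=DV$. An orbit $z$ and a transported vector $v$ satisfy
$$\dot z=\rho V,\qquad \dot V=\rho AV,\qquad \dot v=\rho Av+\mathrm d\rho(v)V.$$
By Euler's identity $Az$ is a multiple of $V$, so $\det(Az,V,v)=0$. The derivative of $\det(z,V,v)$ is therefore $\rho\,(\operatorname{tr}A)\det(z,V,v)=0$.

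(b) In the coordinate $t$, the flow and its variational equation are
$$\dot t=-\frac1{2u_t},\qquad \dot b=\frac{u_{tt}b+u_{t\bar t}\bar b}{2u_t^2}.$$
For $\zeta=b\,u_t$ they give
$$\dot\zeta=\frac{u_{t\bar t}}{2|u_t|^2}\,(\bar\zeta-\zeta).$$
So $\operatorname{Re}\zeta$ is constant and, since $u_{t\bar t}\ge0$, $|\operatorname{Im}\zeta|$ does not increase. $\square$

At a singular point $V(z)=\lambda z$, the homogeneity of $u$ gives $u_t=\lambda/2\ne0$. The linear part of $W$ on $\mathbb P^2$ at this point is thus the operator in (S). In particular the singular points are isolated, hence finite in number.

Around each of them take affine coordinates in which this operator is triangular, with a small off-diagonal entry. Then choose a small closed round ball $\Delta$ centred at the point. We may assume that the balls are pairwise disjoint and that
$$
\begin{gathered}
\Delta\cap B=\emptyset,\qquad W\text{ points strictly outward on }\partial\Delta,\\
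\operatorname{Re}\langle DW\,v,v\rangle>0\ \text{ on }\Delta\text{ for all }v\neq0.
\end{gathered}\tag{3}
$$
Let $M\subset\mathbb P^2$ be the complement of the open balls. It is a compact manifold with boundary and contains no singular point.

Subtracting $(\operatorname{div}V')z/m$ from a field $V'$ of degree $d$ makes it divergence-free without changing its foliation. So every foliation near $\mathcal F_V$ is defined by $V+Y$, with $Y$ small and divergence-free. Put $V_s=V+sY$ and $\mathcal F_s=\mathcal F_{V_s}$ for $0\le s\le1$. We shall conjugate $\mathcal F_0$ to $\mathcal F_1$.

Keep $u$ and the balls fixed. Condition (B) says that $\max(|u_t|,\Gamma(u))>0$ on the unit sphere, so it is open in $V$. So are (3) and the absence of singular points in $M$. For small $Y$, all three hold for every $V_s$.

From now on $V$ means $V_s$, and $B,W,\omega$ are the corresponding objects. All constructions are made on $[0,1]\times\mathbb C^3_*$, with $s$ usually omitted. The symbols $D$ and $\mathrm d$ refer to the variable $z$. By compactness of $[0,1]\times\mathbb P^2$, the constants $C$ are independent of $s$. Finally put
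$$G=\omega(Y)=\det(z,V,Y),$$
a polynomial of degree $2d+1$.

### Step 2. A primitive of $G\,\mathrm dt$ near $B$

By (B) and compactness, there are $\epsilon>0$ and an open cone $U_0\supset B$, disjoint from the balls, with the following property. For $z\in U_0$, the function $t\mapsto u(e^{tV}z)$ has positive definite Hessian on the disc $|t|\le\epsilon|z|^{1-d}$ and attains its minimum at a unique interior point $\theta(z)$.

The function $\theta$ is $C^1$ by the implicit function theorem. By uniqueness it has degree $1-d$, and $\theta(e^{tV}z)=\theta(z)-t$ for small $t$. On $U_0$ put
$$\mu(z)=\int_{\theta(z)}^0G(e^{tV}z)\,\mathrm dt,\qquad q(z)=u(z)-u(e^{\theta(z)V}z).$$
The function $\mu$ is $C^1$ of degree $m$. The function $q\ge0$ has degree $0$ and vanishes exactly on $B$. Along integral curves,
$$\mathrm d\mu=G\,\mathrm dt,\qquad \mathrm dq=\mathrm du.$$

Choose a smooth cutoff $\chi$ of degree $0$, supported in $U_0$ and equal to $1$ on a closed conic neighbourhood $U_1$ of $B$. Choose $q_0>0$ with $q>q_0$ on $\partial U_1$. Then
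$$U=\{z\in U_1:q(z)<q_0\}$$
is an open neighbourhood of $B$.

Let $X=\beta W$, where $\beta\ge0$ is smooth of degree $0$, vanishes near $B$, and equals $1$ near the complement of $U$. The flow $\phi_\tau$ of $X$ is complete and $C^1$, and commutes with scalars. For $\tau\ge0$ it maps $M$ into $M$, by (3). It also maps $U$ into $U$, because $q$ does not increase. Writing $K=M\setminus U$, we obtain, for $z\in M$ and $\tau\ge0$:
$$\text{if }\phi_\tau z\notin U,\text{ then }\phi_{[0,\tau]}z\subset K\text{ and }u(\phi_\tau z)=u(z)-\tau.\tag{4}$$

### Step 3. The growth estimate

Choose a smooth field $n$ of degree $1-m$ on the cone $M$ such that $\omega(n)=1$ and the complex line $\mathbb Cn$ is tangent to $\partial M$ along $\partial M$. To construct it, start with $n_0=\overline{z\times V}/|z\times V|^2$. Let $r$ be a defining function of $\partial M$ of degree $0$. By (3), $\partial r(V)\ne0$ near $\partial M$. Subtract from $n_0$ the field $\big(\partial r(n_0)/\partial r(V)\big)V$, cut off away from $\partial M$.

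At a point $z\in K$, write a tangent vector as $v=az+bV+cn$, so that $c=\omega(v)$. Set
$$\|v\|=|a|+|b\,u_t|+e^{-mu}|c|.$$
This continuous norm is invariant under $(z,v)\mapsto(\lambda z,\lambda v)$. By compactness it is comparable to $|v|/|z|$.

**Lemma 5.** *Let $z\in M$, $\tau\ge0$ and $\phi_\tau z\notin U$. Then every vector $v$ at $z$ satisfies*
$$\|D\phi_\tau v\|\le Ce^{m\tau}\|v\|.$$
*If $\omega(v)=0$, then $\|D\phi_\tau v\|\le\|v\|$.*

*Proof.* By (4) the orbit segment lies in $K$, near which $X=W$. The second assertion follows from Lemma 4(b) and the identity $D\phi_\tau(az)=a\,\phi_\tau z$.

For $\tau\le1$ we have $\|D\phi_\tau(cn)\|\le C\|cn\|$ by compactness. Hence every $v$ satisfies
$$\|D\phi_\tau v\|\le\|v\|+Ce^{-mu(z)}|\omega(v)|\qquad(\tau\le1).$$
Along the orbit, $\omega(v)$ is constant by Lemma 4(a), and $u$ decreases at unit speed. Iterating the inequality gives, for general $\tau$,
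$$\|D\phi_\tau v\|\le\|v\|+Ce^{-mu(z)}|\omega(v)|\sum_{j=0}^{\lfloor\tau\rfloor}e^{mj}\le C'e^{m\tau}\|v\|.\qquad\square$$

### Step 4. A global primitive

A map is *log-Lipschitz* if its values at points at distance $\delta\le1$ differ by at most $C\delta(1+\log(1/\delta))$.

**Proposition 6.** *There is a function $\nu$ of degree $m$ on the cone $M$, continuous in $(s,z)$, with the following properties.*

*(a) It is log-Lipschitz on $\Sigma=\{z\in M:|z|=1\}$, uniformly in $s$.*

*(b) If $\gamma$ is a $C^1$ path in $M$ from $z$ to $z'$ that lies in an integral curve, then $\nu(z')-\nu(z)=\int_\gamma G\,\mathrm dt$.*

*Proof.* On each integral curve consider the closed form
$$\alpha=G\,\mathrm dt-\mathrm d(\chi\mu)=(1-\chi)G\,\mathrm dt-\mu\,\mathrm d\chi.$$
It vanishes on $U$. The second expression shows that $g=\alpha(X)$ is a $C^1$ function of degree $m$. By homogeneity and compactness, on $K$ we have
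$$|g|\le Ce^{mu},\qquad |\mathrm dg(v)|\le Ce^{mu}\|v\|,\qquad|\alpha(bV)|\le Ce^{mu}\|bV\|.\tag{5}$$
Define
$$I(z)=\int_0^\infty g(\phi_\tau z)\,\mathrm d\tau,\qquad \nu=\chi\mu-I.$$

(a) We claim that, at every $z\in\Sigma$ and for all $\tau\ge0$,
$$|g\circ\phi_\tau|\le Ce^{-m\tau},\qquad|\mathrm d(g\circ\phi_\tau)|\le C.\tag{6}$$
If $\phi_\tau z\in U$, both left sides vanish. Otherwise (4) and (5) give a factor $e^{-m\tau}$ in both bounds. In the second, this factor cancels the growth $e^{m\tau}$ from Lemma 5.

By the first bound, the integral converges uniformly on $[0,1]\times\Sigma$. So $I$ is continuous and has degree $m$. If $z$ and $z'$ are joined in $\Sigma$ by a path of length $\delta\le1$, the two bounds together give
$$|I(z)-I(z')|\le C\int_0^\infty\min(\delta,e^{-m\tau})\,\mathrm d\tau=\frac Cm\,\delta\Big(1+\log\frac1\delta\Big).$$
Since $\chi\mu$ is $C^1$, this proves (a).

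(b) The homotopy $\phi_\tau\circ\gamma$, $0\le\tau\le T$, stays in one integral curve. As $\alpha$ is closed there,
$$\int_\gamma\alpha=\int_0^T\big(g(\phi_\tau z)-g(\phi_\tau z')\big)\,\mathrm d\tau+\int_{\phi_T\circ\gamma}\alpha.$$
Points of $\phi_T\circ\gamma$ in $U$ contribute nothing to the last integral. At the other points, (4), (5) and the second assertion of Lemma 5 bound the integrand by $C_\gamma e^{-mT}$. Letting $T\to\infty$ gives $\int_\gamma\alpha=I(z)-I(z')$, which is (b). $\square$

### Step 5. The conjugacy on $M$

We use Osgood's theorem in the following form.

> Let $Z_s$, $0\le s\le1$, be a vector field on a compact manifold with boundary. Suppose it is continuous in $(s,x)$, log-Lipschitz in $x$ uniformly in $s$, and tangent to the boundary. Then its trajectories exist, are unique in both time directions, and define an isotopy of homeomorphisms $h_s$ with $h_0=\mathrm{id}$.

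For local existence, uniqueness and continuous dependence, see [H, Chapters II, III and V]. The boundary is handled by passing to the double of the manifold, where it is invariant by uniqueness.

The field $Z_s=\nu n$ has degree $1$, so it descends to $M\subset\mathbb P^2$. It satisfies the hypotheses above, by Proposition 6(a) and the choice of $n$. Let $h_s:M\to M$ be its flow. We show that $h_1$ maps the leaves of $\mathcal F_0|_M$ onto those of $\mathcal F_1|_M$.

Near any point of $[0,1]\times M$, the flow-box theorem gives a smooth function $f(s,x)$ such that each $f(s,\cdot)$ is a holomorphic submersion to $\mathbb C$ defining $\mathcal F_s$. Complete $(s,f)$ to smooth coordinates on a box in which the plaques of $\mathcal F_s|_M$ are discs or half-discs. This is possible at $\partial M$ because the leaves are transverse to it, by (3).

Lift $f$ to the cone. The forms $\mathrm df$ and $\omega$ are complex linear with the same kernel, so $\mathrm df=\ell\,\omega$ for a function $\ell$. Both forms are invariant under the complex flow of $V$, the second by Lemma 4(a). Hence $\ell$ is locally constant on integral curves.

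The derivative of $f$ along $\partial_s+Z_s$ is
$$\psi=\partial_sf+\ell\nu.$$
Differentiating the identity $\mathrm df(V_s)=0$ in $s$ gives
$$\mathrm d(\partial_sf)(V)=-\mathrm df(Y)=-\ell G.$$
The function $\partial_sf$ is holomorphic in $z$, so its differential along integral curves is $-\ell G\,\mathrm dt$. By Proposition 6(b), that of $\ell\nu$ is $\ell G\,\mathrm dt$. Therefore $\psi$ is constant on plaques, that is, $\psi=\psi(s,f)$.

Along any trajectory of $Z_s$ in the box, $f$ thus solves the equation
$$\frac{\mathrm df}{\mathrm ds}=\psi(s,f),$$
whose right side is log-Lipschitz in $f$. By Osgood uniqueness, two trajectories that lie on one plaque of $\mathcal F_s$ at time $s$ lie on one plaque of $\mathcal F_{s'}$ at time $s'$, as long as both stay in the box.

Finitely many boxes cover $[0,1]\times M$, and $Z_s$ is bounded. So, whenever $|s-s'|$ is below a fixed positive number, $h_{s'}\circ h_s^{-1}$ maps paths in leaves of $\mathcal F_s|_M$ to paths in leaves of $\mathcal F_{s'}|_M$. Composing finitely many such maps shows that both $h_1$ and $h_1^{-1}$ map leaves into leaves, as required.

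### Step 6. Filling in the balls

Write $\phi^s_\tau$ for the flow on $\mathbb P^2$ at parameter $s$. By (3), its backward flow maps each ball $\Delta$ into itself and contracts distances exponentially. So it converges uniformly to a point $p_s$, the only singular point of $\mathcal F_s$ in $\Delta$. Every other orbit in $\Delta$ crosses $\partial\Delta$ exactly once, transversally. Thus $(x,\tau)\mapsto\phi^s_{-\tau}x$ is a homeomorphism from $\partial\Delta\times[0,\infty)$ onto $\Delta\setminus\{p_s\}$.

The map $h_1$ is isotopic to the identity, so it preserves each sphere $\partial\Delta$. Extend it to a homeomorphism $h$ of $\mathbb P^2$ by
$$h(\phi^0_{-\tau}x)=\phi^1_{-\tau}\big(h_1(x)\big)\quad(x\in\partial\Delta,\ \tau\ge0),\qquad h(p_0)=p_1.$$

Let $R_s:\mathbb P^2\setminus\operatorname{Sing}\mathcal F_s\to M$ be the retraction that pushes each punctured ball to its boundary along $\phi^s$. It moves points continuously within their leaves. Hence two regular points lie on the same leaf of $\mathcal F_s$ if and only if their images under $R_s$ lie on the same leaf of $\mathcal F_s|_M$.

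Since $R_1\circ h=h_1\circ R_0$, Step 5 shows that $h$ maps the leaves of $\mathcal F_0$ onto those of $\mathcal F_1$. It maps singular points to singular points by construction. This proves Theorem 2, and with it Theorem 1. $\blacksquare$
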